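\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\kms}{\mathrm{KMS}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CT}{\mathcal{T}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Equilibrium states via an Euler product]{Equilibrium states for right LCM semigroups via an Euler product}
\author{Claude}
\date{Autonomous unpublished manuscript}

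\begin{abstract}
We give a short, elementary proof of the theorem of Afsar, Brownlowe, Larsen and Stammeier on the equilibrium states of the $C^*$-algebra of an admissible right LCM semigroup. The low temperature states are classified by inverting a Dirichlet series of operators, and uniqueness in the critical interval comes from a maximum principle. Neither Hilbert modules, von Neumann algebras nor groupoids are needed. We also show that the original statement needs a correction at one endpoint, and settle that case completely.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A homomorphism from a semigroup $S$ to the multiplicative monoid $\N^\times$ of positive integers determines a time evolution on the semigroup $C^*$-algebra $C^*(S)$, and the KMS-states of this system reflect the growth and the arithmetic of $S$. Laca and Raeburn computed these states for $\N\rtimes\N^\times$ in \cite{LR10}. Similar phase transitions were then found for dilation matrices \cite{LRR11}, self-similar actions \cite{LRRW14} and Baumslag--Solitar monoids \cite{CaHR16}. Afsar, Brownlowe, Larsen and Stammeier explained all of these by one result on \emph{admissible} right LCM semigroups, \cite[Theorem~4.3]{ABLS19}. It describes the ground states and the low temperature KMS-states in terms of the core subsemigroup $S_c$, gives two criteria for uniqueness in a critical interval, and decides which states descend to the boundary quotients from \cite{Sta17}.

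We know of three approaches to this theorem. The original one induces representations through a Hilbert $C^*(S_c)$-module. It recovers a KMS-state from a family of orthogonal projections in the von Neumann algebra of its GNS-representation, proves injectivity and surjectivity of the parametrisation by separate computations, and obtains uniqueness under finite propagation from a decay estimate for numbers of fixed points. Brownlowe, Larsen, Ramagge and Stammeier \cite{BLRS20} refined this strategy so as to remove the factorisation hypotheses, using a more general module and a conditional expectation supplied by groupoid techniques. Neshveyev and Stammeier \cite{NS22} went further still by working with a possibly non-Hausdorff groupoid. Their proofs rest on the description of KMS-states by measurable fields of traces from \cite{Nes13}, and hence on Renault's disintegration theorem.

We do not aim at the generality of these later papers. Our purpose is to prove all parts of \cite[Theorem~4.3]{ABLS19} from the definitions, with little more than the GNS-construction and weak$^*$ compactness. Three observations make this possible.

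First, the linear map that keeps the monomials $v_av_b^*$ with $a,b\in S_c$ and discards the others is multiplicative on the span of the monomials fixed by the dynamics. It is therefore positive, and this yields all ground states without a module.

Second, consider the functionals on $C^*(S)$ that are invariant under conjugation by the core. Summing conjugates over the classes of scale $n$ gives operators $L_n$ on this Banach space with $L_mL_n=L_{mn}$. Hence
\begin{equation}\label{eq:intro}
\sum_n n^{-\beta}L_n=\prod_p\,(1-p^{-\beta}L_p)^{-1}
\end{equation}
wherever the $\zeta$-function of $S$ is finite. Up to normalisation, this operator takes invariant ground states to $\kms_\beta$-states, and its inverse takes them back. So the reconstruction formula, injectivity and surjectivity all come from the invertibility of one operator.

Third, the difference between a KMS-state and the formula predicted for it defines a function on $S$. Under either uniqueness hypothesis, looking at one extremal point shows that this function is zero.

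These observations have antecedents. Passing between ground states and KMS-states by a Dirichlet series and an Euler product goes back to Laca \cite{Lac98}, see also \cite[Lemma~10.1]{LR10}. Transfer operators on the traces of a coefficient algebra are central to \cite{LN04,ALN20}, a finite product like \eqref{eq:intro} occurs for higher-rank graphs in \cite{aHLRS14}, and the images of tracial ground states under $n^{-1}L_n$ appear in \cite{BLRS20}. The map in the first observation is the expectation used in \cite{BLRS20}, and the groupoid analogue of its multiplicativity is noted in \cite[Section~1]{LLN19}. The formula for the $\kms_1$-state originates in \cite{LRRW14}, and is studied as a fixed point in \cite{CS18,BLRS20}. Our proof of it adapts the classical maximum principle for finite Markov chains. What we contribute is the way these ideas are combined, which makes the machinery above unnecessary.

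One clause of the original theorem cannot be proved as it stands. Uniqueness for almost free actions is asserted on the closed critical interval, but it can fail at the right endpoint if the $\zeta$-function converges there. We prove the clause in every case in which it is true, and give a counterexample.

Sections~\ref{sec:background} and~\ref{sec:setting} contain the definitions and two combinatorial lemmas. The theorem is stated in Section~\ref{sec:main}, and the endpoint is discussed in Section~\ref{sec:example}. The proof occupies Sections~\ref{sec:constraints}--\ref{sec:uniqueness}, and Section~\ref{sec:questions} raises a question about the scope of the method.

\section{Background}\label{sec:background}

\subsection{Right LCM semigroups}
A left cancellative monoid $S$ is \emph{right LCM} if each intersection $sS\cap tS$ is either empty, written $s\perp t$, or equal to $rS$ for some $r$, called a \emph{right LCM} of $s$ and $t$. We write $S^*$ for the group of units, so that $sS=tS$ exactly when $t\in sS^*$. The \emph{core} is
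\[
S_c:=\{a\in S\mid aS\cap sS\neq\emptyset\text{ for every }s\in S\}.
\]
The definition and left cancellation show that $st\in S_c$ if and only if $s,t\in S_c$. If $aa'=bb'$ is a right LCM of $a,b\in S_c$, then $a',b'\in S_c$. Indeed, each $asS$ meets $bS$, hence $aa'S$, so $sS$ meets $a'S$, and likewise for $b'$. It follows that $S_c$ is right LCM with the same right LCMs as in $S$, and that
\[
s\sim t\quad:\Longleftrightarrow\quad sS_c\cap tS_c\neq\emptyset
\]
is an equivalence relation. Its classes are denoted by $[s]$.

The set $S_{ci}$ of \emph{core irreducible} elements consists of those $s\notin S_c$ for which $s=ta$ and $a\in S_c$ imply $a\in S^*$. Put $S_{ci}^1:=S_{ci}\cup\{1\}$. A \emph{foundation set} is a finite set $F\subset S$ such that every $sS$ meets $FS$. It is \emph{accurate} if $f\perp f'$ for distinct $f,f'\in F$.

\subsection{The $C^*$-algebras}
The algebra $C^*(S)$ from \cite{Li12} is universal for isometries $v_s$, $s\in S$, with $v_sv_t=v_{st}$ and
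\begin{equation}\label{eq:nica}
v_s^*v_t=\begin{cases}v_{s'}v_{t'}^*&\text{if $ss'=tt'$ is a right LCM of $s$ and $t$,}\\ 0&\text{if }s\perp t.\end{cases}
\end{equation}
The \emph{monomials} $v_sv_t^*$ span a dense $*$-subalgebra $\CA$. The projections $e_s:=v_sv_s^*$ satisfy $e_se_t=e_r$ if $sS\cap tS=rS$, and $e_se_t=0$ if $s\perp t$. For an accurate foundation set $F$ we thus get a projection $e_F:=\sum_{f\in F}e_f$.

We write $w_a$ for the generators of $C^*(S_c)$, and $\iota\colon C^*(S_c)\to C^*(S)$ for the $*$-homomorphism with $\iota(w_a)=v_a$. Since the second case of \eqref{eq:nica} does not occur in $S_c$, there is a character $\chi$ of $C^*(S_c)$ with $\chi(w_a)=1$ for all $a$. By a \emph{trace} we mean a tracial state.

The quotient map $\pi_c\colon C^*(S)\to\CQ_c(S)$ imposes $e_a=1$ for $a\in S_c$. The quotient map $\pi_p\colon C^*(S)\to\CQ_p(S)$ imposes $e_F=1$ for accurate foundation sets $F\subset S_{ci}$. Finally, $\pi\colon C^*(S)\to\CQ(S)$ imposes $\prod_{f\in F}(1-e_f)=0$ for all foundation sets $F$, so it factors through both $\pi_c$ and $\pi_p$.

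\subsection{KMS-states}\label{subsec:kms}
Let $\sigma$ be a time evolution on a unital $C^*$-algebra. A state $\phi$ is a \emph{$\kms_\beta$-state} if $\phi(xy)=\phi(y\sigma_{i\beta}(x))$ for all analytic $x,y$. It is a \emph{ground state} if $z\mapsto\phi(x\sigma_z(y))$ is bounded on the upper half-plane for all analytic $x,y$. As usual, either condition need only be tested on a set of analytic elements spanning a dense $\sigma$-invariant $*$-subalgebra, see \cite[Section~5.3.1]{BR97}. A \emph{$\kms_\infty$-state} is a weak$^*$ limit of $\kms_{\beta_k}$-states with $\beta_k\to\infty$.

We often use the following form of the Cauchy--Schwarz inequality: if a state $\phi$ vanishes on a projection $q$, then $\phi(qx)=\phi(xq)=0$ for all $x$.

\section{The setting}\label{sec:setting}

\begin{definition}[{\cite[Definition~3.1]{ABLS19}}]
A right LCM semigroup $S$ with a nontrivial monoid homomorphism $N\colon S\to\N^\times$ is \emph{admissible} if:
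\begin{enumerate}[label=(A\arabic*)]
\item $S=S_{ci}^1S_c$;
\item $S_{ci}$ is closed under taking right LCMs in $S$;
\item for each $n\in N(S)$, the set $N^{-1}(n)$ splits into exactly $n$ classes under $\sim$, and every set of representatives for them is an accurate foundation set;
\item $N(S)$ is free abelian on the set $P$ of its irreducible elements.
\end{enumerate}
\end{definition}

From now on $S$ is admissible. We call $N_s$ the \emph{scale} of $s$, and a set of representatives as in (A3) an \emph{$n$-transversal}. For $I\subset P$, let $\langle I\rangle$ be the monoid generated by $I$. Limits over $I\nearrow P$ are taken along the finite subsets of $P$. The two lemmas below are known from \cite[Sections~3 and~7]{ABLS19}, and we prove them directly.

\begin{lemma}\label{lem:levels}
Let $T$ be an $m$-transversal and $T'$ an $n$-transversal.
\begin{enumerate}[(i)]
\item We have $S_c=N^{-1}(1)$. In particular, $N$ is constant on each class.
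\item If $N_s=N_t$, then $s\sim t$ or $s\perp t$.
\item The products $fg$ for $(f,g)\in T\times T'$ are distinct and form an $mn$-transversal.
\item If $m$ and $n$ are coprime in $N(S)$, then $e_Te_{T'}=e_{T''}$ for an $mn$-transversal~$T''$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every $s$ lies in an $N_s$-transversal. So $\{s\}$ is a foundation set if $N_s=1$, while $s\perp t$ for some $t$ if $N_s>1$. This is (i). Two inequivalent elements of equal scale lie in a common transversal, which gives (ii). The $mn$ products in (iii) are pairwise orthogonal by left cancellation, so they represent all $mn$ classes of scale $mn$.

For (iv), let $N_t=mn$. Applying (iii) to $TT'$ and then to $T'T$, we find $a,b\in S_c$, $f\in T$ and $g\in T'$ with $ta\in fS$ and $tab\in gS$. Thus $tab=rx$, where $r$ is a right LCM of $f$ and $g$. By (A4), $N_r$ is a multiple of $mn$, so $N_x=1$ and $r\sim t$. Hence each of the $mn$ classes of scale $mn$ contains the right LCMs of some pair in $T\times T'$. There are only $mn$ pairs, so every pair has a right LCM, and choosing one for each pair gives the required $T''$.
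\end{proof}

\begin{lemma}\label{lem:factor}
Every class meets $S_{ci}^1$, and $[f]=fS_c$ for all $f\in S_{ci}^1$.
\end{lemma}
\begin{proof}
The first claim follows from (A1), and $fS_c\subset[f]$ is clear. Let $s\sim f$ and write $s=gc$ with $g\in S_{ci}^1$ and $c\in S_c$, so that $g\sim f$. If $N_f=1$, then $f=g=1$. Otherwise $f,g\in S_{ci}$, and we take a right LCM $fa=gb$. Since $fS\cap gS$ contains an element of scale $N_f$, we have $a,b\in S_c$. Now $gb\in S_{ci}$ by (A2), so $b\in S^*$ and $s=fab^{-1}c\in fS_c$.
\end{proof}

The core acts on $S/_\sim$ by $\alpha_a[s]:=[as]$. This action is \emph{faithful} if $\alpha_a\neq\alpha_b$ whenever $a\neq b$, and \emph{almost free} if $\alpha_a$ and $\alpha_b$ agree at only finitely many classes whenever $a\neq b$.

If $\CT\subset S_{ci}^1$ is a set of representatives for $S/_\sim$, then by Lemma~\ref{lem:factor} each $s$ factors uniquely as $s=i(s)c(s)$ with $i(s)\in\CT$ and $c(s)\in S_c$. We say that $S$ has \emph{finite propagation} if for all $a,b\in S_c$ one can choose $\CT$ so that $\{c(af)\mid f\in\CT\}$ and $\{c(bf)\mid f\in\CT\}$ are finite.

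\section{The main theorem}\label{sec:main}

We equip $C^*(S)$ with the time evolution $\sigma_u(v_s)=N_s^{iu}v_s$, $u\in\R$. The monomials are analytic, and $\sigma$ descends to the three quotients because it fixes every $e_s$. For $I\subset P$ put
\[
\zeta_I(\beta):=\sum_{n\in\langle I\rangle}n^{1-\beta},\qquad \zeta:=\zeta_P,\qquad \beta_c:=\inf\{\beta\mid\zeta(\beta)<\infty\}\in[1,\infty].
\]
For $\beta>1$, condition (A4) gives $\zeta_I(\beta)=\prod_{p\in I}(1-p^{1-\beta})^{-1}$. The \emph{critical interval} is $[1,\beta_c]\cap\R$.

\begin{thm}\label{thm:main}
Let $S$ be an admissible right LCM semigroup.
\begin{enumerate}
\item[(1)] The algebra $C^*(S)$ has a $\kms_\beta$-state if and only if $\beta\geq1$.
\item[(2a)] Suppose that $\alpha$ is almost free, $\beta\geq1$ and $\zeta(\beta)=\infty$. Then there is exactly one $\kms_\beta$-state $\psi_\beta$, and $\psi_\beta(v_sv_t^*)=N_s^{-\beta}\delta_{s,t}$.
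\item[(2b)] Suppose that $\alpha$ is faithful and $S$ has finite propagation. Then there is exactly one $\kms_1$-state $\psi_1$. It is determined by the trace $\rho=\psi_1\circ\iota$, and
\[
\rho(w_aw_b^*)=\lim_{n\in N(S)}n^{-1}\lvert\{f\in T_n\mid af=bf\}\rvert,
\]
where $T_n$ is any $n$-transversal and $N(S)$ is directed by divisibility.
\item[(3)] Suppose that $\zeta(\beta)<\infty$, as is the case for $\beta>\beta_c$. With $\hat\tau$ as in \textup{(6)}, the map
\[
\tau\mapsto\phi_{\beta,\tau}:=\zeta(\beta)^{-1}\sum_{[t]\in S/_\sim}N_t^{-\beta}\,\hat\tau(v_t^*\,\cdot\,v_t)
\]
is an affine homeomorphism from the traces on $C^*(S_c)$ onto the $\kms_\beta$-states.
\item[(4)] All $\kms_\beta$-states descend to $\CQ_c(S)$.
\item[(5)] A $\kms_\beta$-state descends to $\CQ_p(S)$ precisely when $\beta=1$.
\item[(6)] The formula
\[
\hat\tau(v_sv_t^*)=\begin{cases}\tau(w_sw_t^*)&\text{if }s,t\in S_c,\\0&\text{otherwise}\end{cases}
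\]
defines an affine homeomorphism $\tau\mapsto\hat\tau$ from the states on $C^*(S_c)$ onto the ground states. For $\beta_c<\infty$, the state $\hat\tau$ is a $\kms_\infty$-state precisely when $\tau$ is a trace.
\item[(7)] All $\kms_\infty$-states descend to $\CQ_c(S)$. For $\beta_c<\infty$, the following are equivalent: each ground state on $\CQ_c(S)$ is a $\kms_\infty$-state; each state $\tau$ for which $\hat\tau$ descends to $\CQ_c(S)$ is a trace.
\item[(8)] A ground state descends neither to $\CQ_p(S)$ nor to $\CQ(S)$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) combines Lemma~\ref{lem:kms} with Corollary~\ref{cor:param}~(i). Parts (2a) and (2b) are Propositions~\ref{prop:free} and~\ref{prop:faithful}, and (3) is Corollary~\ref{cor:param}~(ii). Proposition~\ref{prop:quotients} gives (4), (5) and (8). Part (6) consists of Proposition~\ref{prop:ground} and Corollary~\ref{cor:param}~(iii).

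For (7), composition with $\pi_c$ identifies the state space of $\CQ_c(S)$ homeomorphically with a closed set of states on $C^*(S)$. Testing on monomials shows that a state on $\CQ_c(S)$ is a ground state, or a $\kms_\beta$-state, exactly when its image is. By (4), the closed set contains every $\kms_\beta$-state. So it contains every $\kms_\infty$-state, and the $\kms_\infty$-states of the two algebras correspond. Now apply (6).
\end{proof}

\begin{remark}\label{rem:compare}
Parts (1), (2b) and (3) say slightly more than their counterparts in \cite[Theorem~4.3]{ABLS19}; for instance, (2b) does not require $\beta_c=1$. These extensions are known from \cite{BLRS20,NS22}. Part (2a) is stated in \cite{ABLS19} for every $\beta$ in the critical interval. Since $\zeta(\beta)=\infty$ for $\beta=1$ and for $\beta<\beta_c$, the only case left out above is that of $\beta=\beta_c$ with $\zeta(\beta_c)<\infty$. We treat it next.
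\end{remark}

\section{An example at the critical endpoint}\label{sec:example}

This section is not used in the proof of Theorem~\ref{thm:main}.

\begin{proposition}
If $\zeta(\beta)<\infty$, then the conclusion of Theorem~\ref{thm:main}~\textup{(2a)} holds at $\beta$ if and only if $S_c=\{1\}$.
\end{proposition}
\begin{proof}
If $S_c=\{1\}$, then $\sim$ is equality, and the conclusion follows from part (1) of the theorem and formula \eqref{eq:values} below. Suppose that $a\in S_c\setminus\{1\}$. The ground state $\hat\chi$ takes only the values $0$ and $1$ on monomials. So the term $t=1$ in part (3) gives $\phi_{\beta,\chi}(v_a)\geq\zeta(\beta)^{-1}>0$, whereas the formula in (2a) would give $0$.
\end{proof}

\begin{example}
The sum of the reciprocals of the primes diverges. So for each $j\geq1$ there is a finite set $P_j$ of primes greater than $2^{j^2}$ with $2^{-j}\leq\sum_{p\in P_j}p^{-1}\leq2^{1-j}$. For $P:=\bigcup_jP_j$ and $\varepsilon>0$ we get
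\[
\sum_{p\in P}p^{-1}\leq2\qquad\text{and}\qquad\sum_{p\in P}p^{\varepsilon-1}\geq\sup_j2^{\varepsilon j^2-j}=\infty.
\]
Let $S=\Z\rtimes\langle P\rangle$, with $(k,m)(l,n)=(k+ml,mn)$ and $N_{(k,m)}=m$. Since $(k,m)S=(k+m\Z)\times m\langle P\rangle$, this monoid is right LCM with $S_c=S^*=\Z\times\{1\}$. Hence $S_{ci}=S\setminus S^*$, which gives (A1) and (A2). The classes of scale $m$ are the residue classes modulo $m$, which gives (A3), and (A4) is clear. The core acts by translation, and $\alpha_k$ and $\alpha_l$ agree at a class of scale $m$ only if $m$ divides $k-l$. So $\alpha$ is almost free.

The choice of $P$ gives $\beta_c=2$ and $\zeta(2)<\infty$. By Theorem~\ref{thm:main}~(3), the $\kms_2$-states correspond to the probability measures on the circle, although $2$ lies in the critical interval.
\end{example}

\section{Algebraic constraints}\label{sec:constraints}

This section collects standard consequences of the definitions, compare \cite[Section~6]{ABLS19}.

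\begin{lemma}\label{lem:kms}
A state $\phi$ on $C^*(S)$ is a $\kms_\beta$-state if and only if
\begin{equation}\label{eq:kms}
\phi(v_sx)=N_s^{-\beta}\phi(xv_s)\quad\text{for all }s\in S,\ x\in C^*(S).
\end{equation}
In that case $\beta\geq1$, and $\phi\circ\iota$ is a trace that determines $\phi$ through
\begin{equation}\label{eq:values}
\phi(v_sv_t^*)=\begin{cases}N_s^{-\beta}\phi(v_b^*v_a)&\text{if $s=fa$ and $t=fb$ with $a,b\in S_c$,}\\0&\text{if }s\not\sim t.\end{cases}
\end{equation}
\end{lemma}
\begin{proof}
Necessity of \eqref{eq:kms} is clear. Taking adjoints in \eqref{eq:kms} gives $\phi(v_t^*x)=N_t^\beta\phi(xv_t^*)$, and the two identities together give the $\kms_\beta$-condition for monomials.

Let $\phi$ be a $\kms_\beta$-state. An $n$-transversal $T$ with $n>1$ gives $1\geq\phi(e_T)=n^{1-\beta}$, so $\beta\geq1$. As $\sigma$ fixes the range of $\iota$ pointwise, $\phi\circ\iota$ is a trace. Moreover,
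\[
N_s^{-\beta}\phi(v_t^*v_s)=\phi(v_sv_t^*)=N_t^{-\beta}\phi(v_t^*v_s).
\]
This proves the first case of \eqref{eq:values}. It also shows that $\phi(v_sv_t^*)\neq0$ forces $N_s=N_t$ and $s\not\perp t$, hence $s\sim t$. The two cases are exhaustive by Lemma~\ref{lem:factor}.
\end{proof}

\begin{lemma}\label{lem:ground}
A state $\psi$ on $C^*(S)$ is a ground state if and only if $\psi(e_s)=0$ for all $s\notin S_c$. In that case $\psi(v_sx)=\psi(xv_s^*)=0$ for all $s\notin S_c$ and $x\in C^*(S)$.
\end{lemma}
\begin{proof}
If $N_s>1$, then $\psi(v_s\sigma_z(v_s^*))=N_s^{-iz}\psi(e_s)$ is bounded on the upper half-plane only if $\psi(e_s)=0$. Conversely, suppose that these values vanish. The last claim then holds by Cauchy--Schwarz. So $\psi(x\sigma_z(v_sv_t^*))=(N_s/N_t)^{iz}\psi(xv_sv_t^*)$ is zero if $N_t>1$, and it is bounded on the upper half-plane if $N_t=1$.
\end{proof}

\begin{proposition}\label{prop:quotients}
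Parts \textup{(4)}, \textup{(5)} and \textup{(8)} of Theorem~\ref{thm:main} hold.
\end{proposition}
\begin{proof}
If a $\kms_\beta$-state $\phi$ vanishes on a projection $q$, then it vanishes on the ideal generated by $q$, since $\phi(xqy)=\phi(qy\sigma_{i\beta}(x))=0$ for $x,y\in\CA$. As $\phi(e_a)=1$ for $a\in S_c$, this proves (4).

By Lemma~\ref{lem:factor}, there is an $n$-transversal $T\subset S_{ci}$ with $n>1$, and $\pi_p(e_T)=1$. A ground state takes the value $0$ at $e_T$, and a $\kms_\beta$-state takes the value $n^{1-\beta}$. This proves (8) and the necessity of $\beta=1$ in (5).

Finally, let $F$ be an accurate foundation set. Put $n:=\prod_{f\in F}N_f$ and choose an $(n/N_f)$-transversal $T_f$ for each $f\in F$. The products $fr$ with $f\in F$ and $r\in T_f$ have scale $n$ and are pairwise orthogonal. They form a foundation set because $F$ and all $T_f$ are foundation sets. By Lemma~\ref{lem:levels}~(ii) they form an $n$-transversal, so $\sum_{f\in F}n/N_f=n$. Hence $\phi(e_F)=\sum_{f\in F}N_f^{-1}=1$ for every $\kms_1$-state $\phi$, which completes (5).
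\end{proof}

\section{The reconstruction formula}\label{sec:reconstruction}

Consider the Banach space
\[
V:=\{\omega\in C^*(S)^*\mid\omega(v_a^*xv_a)=\omega(x)\text{ for all }a\in S_c,\ x\in C^*(S)\}.
\]
For $\omega\in V$, the functional $\omega(v_t^*\,\cdot\,v_t)$ does not change when $t$ is replaced by $ta$ with $a\in S_c$, so it depends only on $[t]$. Therefore
\[
(L_n\omega)(x):=\sum_{t\in T}\omega(v_t^*xv_t)
\]
is independent of the $n$-transversal $T$.

\begin{lemma}\label{lem:euler}
The $L_n$ are operators on $V$ with $L_1=1$, $L_mL_n=L_{mn}$, $\|L_n\|\leq n$ and $(L_n\omega)(1)=n\omega(1)$. For fixed $\beta$ and $I\subset P$, we can therefore define
\[
Z_I:=\sum_{n\in\langle I\rangle}n^{-\beta}L_n\ \text{ if }\zeta_I(\beta)<\infty,\qquad D_I:=\prod_{p\in I}(1-p^{-\beta}L_p)\ \text{ if $I$ is finite.}
\]
If $\zeta(\beta)<\infty$, then $Z:=Z_P$ is invertible, and $D_I\to Z^{-1}$ in norm as $I\nearrow P$.
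\end{lemma}
\begin{proof}
Let $T$ be an $m$-transversal and $T'$ an $n$-transversal. Lemma~\ref{lem:levels}~(iii) gives
\[
\sum_{s\in T}(L_n\omega)(v_s^*xv_s)=\sum_{s\in T}\sum_{t\in T'}\omega(v_{st}^*xv_{st})=(L_{mn}\omega)(x).
\]
For $T=\{a\}$ with $a\in S_c$ this says that $L_n\omega\in V$, and in general it says that $L_mL_n=L_{mn}$. The other properties of $L_n$ are immediate.

Let $\zeta(\beta)<\infty$. For $p\in J\subset P$ we have $(1-p^{-\beta}L_p)Z_J=Z_{J\setminus\{p\}}$ by (A4). Hence
\[
D_IZ=ZD_I=Z_{P\setminus I},\qquad\text{where}\quad\|Z_{P\setminus I}-1\|\leq\zeta(\beta)-\zeta_I(\beta)\to0.
\]
So $Z_{P\setminus I}$ is invertible for large $I$. Then $Z$ is invertible, and $D_I=Z^{-1}Z_{P\setminus I}\to Z^{-1}$.
\end{proof}

\begin{lemma}\label{lem:sieve}
Let $\phi$ be a $\kms_\beta$-state and $I\subset P$ finite. Then $\phi\in V$, and $D_I\phi$ is positive of norm $\prod_{p\in I}(1-p^{1-\beta})$. Moreover, $(D_I\phi)(e_s)=0$ whenever $N_s\in pN(S)$ for some $p\in I$.
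\end{lemma}
\begin{proof}
For an $n$-transversal $T$, equation \eqref{eq:kms} gives
\begin{equation}\label{eq:cut}
n^{-\beta}\sum_{t\in T}\phi(v_t^*xv_t)=\phi(e_Tx).
\end{equation}
Taking $T=\{a\}$ with $a\in S_c$ and using $\phi(e_a)=1$, we get $\phi\in V$. Thus \eqref{eq:cut} reads $n^{-\beta}L_n\phi=\phi(e_T\,\cdot\,)$.

Choose $p$-transversals $T_p$ and form the projection $q:=\prod_{p\in I}(1-e_{T_p})$. For $J\subset I$ put $n_J:=\prod_{p\in J}p$. By Lemma~\ref{lem:levels}~(iv), $\prod_{p\in J}e_{T_p}=e_{T_J}$ for an $n_J$-transversal $T_J$. Therefore
\[
(D_I\phi)(x)=\sum_{J\subset I}(-1)^{|J|}n_J^{-\beta}(L_{n_J}\phi)(x)=\sum_{J\subset I}(-1)^{|J|}\phi(e_{T_J}x)=\phi(qx).
\]
Since $\sigma$ fixes $q$, the KMS-condition gives $\phi(qx)=\phi(qxq)$. So $D_I\phi$ is positive, and its norm is $(D_I\phi)(1)=\prod_{p\in I}(1-p^{1-\beta})$.

If $N_s\in pN(S)$ with $p\in I$, then $sa\in T_pS$ for some $a\in S_c$ by Lemma~\ref{lem:levels}~(iii), so $qe_{sa}=0$. As $\phi$ vanishes on the projection $e_s-e_{sa}$, we get $\phi(qe_s)=\phi(qe_{sa})=0$.
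\end{proof}

\begin{corollary}\label{cor:reconstruction}
If $\zeta(\beta)<\infty$, then every $\kms_\beta$-state has the form $\phi=\zeta(\beta)^{-1}Z\psi$ for a unique ground state $\psi\in V$.
\end{corollary}
\begin{proof}
The only solution in $V$ is $\psi=\zeta(\beta)Z^{-1}\phi=\zeta(\beta)\lim_ID_I\phi$. By Lemma~\ref{lem:sieve}, it is positive and vanishes at $e_s$ for all $s\notin S_c$. From $(Z\psi)(1)=\zeta(\beta)\psi(1)$ we get $\psi(1)=1$. Now apply Lemma~\ref{lem:ground}.
\end{proof}

\section{Construction of KMS-states}\label{sec:construction}

\begin{proposition}\label{prop:ground}
The formula in Theorem~\ref{thm:main}~\textup{(6)} defines an affine homeomorphism $\tau\mapsto\hat\tau$ from the states on $C^*(S_c)$ onto the ground states on $C^*(S)$. We have $\hat\tau\in V$ if and only if $\tau$ is a trace.
\end{proposition}
\begin{proof}
We have $v_{su}v_{tu}^*=v_sv_t^*$ for $u\in S^*$, and we claim that monomials from distinct orbits $\{(su,tu)\mid u\in S^*\}$ are linearly independent. Suppose that $\sum_{j=1}^k\lambda_jv_{s_j}v_{t_j}^*=0$ with distinct orbits and nonzero coefficients. We may assume that $t_1S$ is maximal among the ideals $t_jS$, and that $t_j=t_1$ whenever $t_jS=t_1S$. In the left regular representation on $\ell^2(S)$, evaluation at $\delta_{t_1}$ gives $\sum_{j:\,t_j=t_1}\lambda_j\delta_{s_j}=0$. This is impossible, as these $s_j$ are distinct.

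Consequently, there is a $*$-preserving linear map $E\colon\CA\to C^*(S_c)$ with $E(v_sv_t^*)=w_sw_t^*$ for $s,t\in S_c$ that vanishes on all other monomials. For $\gamma>0$, let $\CA_\gamma$ be the span of the monomials $v_sv_t^*$ with $N_s/N_t=\gamma$. Then $\CA_\gamma\CA_{\gamma'}\subset\CA_{\gamma\gamma'}$ and $\CA_\gamma^*=\CA_{1/\gamma}$, and $E$ vanishes on $\CA_\gamma$ for $\gamma\neq1$.

The map $E$ is multiplicative on $\CA_1$. To see this, take $x=v_sv_t^*$ and $y=v_{s'}v_{t'}^*$ with $N_s=N_t$ and $N_{s'}=N_{t'}$. If both scales are $1$, then $E(xy)=E(x)E(y)$ because $S_c$ and $S$ have the same right LCMs. Otherwise $E(x)E(y)=0$. In that case $E(xy)=0$ as well, since $xy$ is zero or of the form $v_{sr}v_{t'r'}^*$, and one of $s,t'$ lies outside $S_c$. For $x=\sum_\gamma x_\gamma$ with $x_\gamma\in\CA_\gamma$, we conclude that
\[
E(x^*x)=\sum_\gamma E(x_\gamma^*x_\gamma).
\]
Each term is positive. This is clear for $\gamma=1$, and we reduce the general case to that one. Write $x_\gamma=\sum_j\lambda_jv_{s_j}v_{t_j}^*$. A monomial with $t_j\notin S_c$ contributes nothing to $E(x_\gamma^*x_\gamma)$, because $E(ye_{t_j})=E(e_{t_j}y)=0$ for $y\in\CA_1$. So we may assume that all $t_j$ lie in $S_c$, and then all $s_j$ have scale $\gamma$. By Lemma~\ref{lem:factor}, $x_\gamma=\sum_{f\in T}v_fy_f$ for a $\gamma$-transversal $T\subset S_{ci}^1$ and elements $y_f\in\CA_1$, unless $x_\gamma=0$. Since $T$ is accurate,
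\[
E(x_\gamma^*x_\gamma)=\sum_{f\in T}E(y_f^*y_f)=\sum_{f\in T}E(y_f)^*E(y_f)\geq0.
\]

For a state $\tau$ on $C^*(S_c)$, the functional $\tau\circ E$ on $\CA$ is thus positive and unital. On its GNS pre-Hilbert space the $v_s$ act isometrically, with adjoints given by the $v_s^*$. Their extensions to the completion satisfy the defining relations of $C^*(S)$, as these hold in $\CA$. Hence $\tau\circ E$ extends to a vector state $\hat\tau$ on $C^*(S)$, and $\hat\tau\circ\iota=\tau$. By Lemma~\ref{lem:ground}, $\hat\tau$ is a ground state, and every ground state $\psi$ arises in this way from $\tau=\psi\circ\iota$. So $\psi\mapsto\psi\circ\iota$ is a continuous affine bijection between compact Hausdorff spaces with inverse $\tau\mapsto\hat\tau$.

If $\tau$ is a trace, then $\tau(1-w_aw_a^*)=0$ for $a\in S_c$. So for $x\in\CA$ we have
\[
\hat\tau(v_a^*xv_a)=\tau(w_a^*E(x)w_a)=\tau(E(x)w_aw_a^*)=\hat\tau(x),
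\]
and $\hat\tau\in V$. Conversely, $\hat\tau\in V$ gives $\hat\tau(v_ax)=\hat\tau(v_a^*v_axv_a)=\hat\tau(xv_a)$. Together with its adjoint, this shows that $\tau$ is a trace.
\end{proof}

\begin{lemma}\label{lem:gibbs}
Let $\psi\in V$ be a ground state and suppose that $\zeta_I(\beta)<\infty$. Then $\zeta_I(\beta)^{-1}Z_I\psi$ is a state that satisfies \eqref{eq:kms} for all $s$ with $N_s\in\langle I\rangle$.
\end{lemma}
\begin{proof}
The functional $Z_I\psi$ is positive and takes the value $\zeta_I(\beta)$ at $1$. We have
\[
(Z_I\psi)(v_sx)=\sum_{[t]:\,N_t\in\langle I\rangle}N_t^{-\beta}\psi(v_t^*v_sxv_t).
\]
In a nonzero term, $v_t^*v_s=v_av_r^*$ with $ta=sr$, and $a\in S_c$ by Lemma~\ref{lem:ground}. Thus $[t]=[sr]$, and $N_r\in\langle I\rangle$ by (A4). The map $[r]\mapsto[sr]$ is injective by left cancellation, and each term may be computed with any representative of its class. Using $sr$ gives
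\[
(Z_I\psi)(v_sx)=\sum_{[r]:\,N_r\in\langle I\rangle}N_{sr}^{-\beta}\psi(v_r^*xv_sv_r)=N_s^{-\beta}(Z_I\psi)(xv_s).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:param}
\begin{enumerate}[(i)]
\item There is a $\kms_\beta$-state for every $\beta\geq1$.
\item If $\zeta(\beta)<\infty$, then $\tau\mapsto\phi_{\beta,\tau}=\zeta(\beta)^{-1}Z\hat\tau$ is an affine homeomorphism from the traces on $C^*(S_c)$ onto the $\kms_\beta$-states.
\item If $\beta_c<\infty$, then $\hat\tau$ is a $\kms_\infty$-state if and only if $\tau$ is a trace.
\end{enumerate}
\end{corollary}
\begin{proof}
For $\beta>1$ and finite $I$ we have $\zeta_I(\beta)<\infty$. By Lemma~\ref{lem:gibbs}, any weak$^*$ cluster point of $\zeta_I(\beta)^{-1}Z_I\hat\chi$ as $I\nearrow P$ satisfies \eqref{eq:kms}. A cluster point of these states as $\beta\searrow1$ satisfies \eqref{eq:kms} for $\beta=1$. This proves (i).

The affine map in (ii) takes values in the $\kms_\beta$-states by Lemma~\ref{lem:gibbs}. It is bijective by Corollary~\ref{cor:reconstruction} and Proposition~\ref{prop:ground}. It is weak$^*$ continuous because the series for $Z\hat\tau$ converges uniformly in $\tau$, so it is a homeomorphism by compactness.

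If $\hat\tau$ is a $\kms_\infty$-state, then $\tau=\hat\tau\circ\iota$ is a limit of traces by Lemma~\ref{lem:kms}. Conversely, let $\tau$ be a trace. As $\beta\to\infty$, dominated convergence gives $\|Z\hat\tau-\hat\tau\|\leq\zeta(\beta)-1\to0$. Hence $\phi_{\beta,\tau}\to\hat\tau$, which proves (iii).
\end{proof}

\section{Uniqueness within the critical interval}\label{sec:uniqueness}

Existence is settled, so by \eqref{eq:values} it remains to compute $\phi(v_b^*v_a)=\phi(v_av_b^*)$ for $a,b\in S_c$ and an arbitrary $\kms_\beta$-state $\phi$.

\begin{proposition}\label{prop:free}
Suppose that $\alpha$ is almost free and $\zeta(\beta)=\infty$. Then every $\kms_\beta$-state $\phi$ satisfies $\phi(v_sv_t^*)=N_s^{-\beta}\delta_{s,t}$.
\end{proposition}
\begin{proof}
Let $a\neq b$ in $S_c$ and put $h(r):=\phi(v_{br}^*v_{ar})$. We must show that $h(1)=0$. By Lemma~\ref{lem:levels}~(ii), $h(r)\neq0$ implies $\alpha_a[r]=\alpha_b[r]$, so $N$ is bounded on the support of $h$. Suppose that this support is nonempty. Choose $r$ in it with $N_r$ maximal, and put $y:=v_{br}^*v_{ar}$. For an $n$-transversal $T$ with $n>1$ we get $(L_n\phi)(y)=\sum_{t\in T}h(rt)=0$. Hence Lemma~\ref{lem:sieve} gives
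\[
|h(r)|=|(D_I\phi)(y)|\leq\prod_{p\in I}(1-p^{1-\beta})
\]
for every nonempty finite $I\subset P$. The product is zero if $\beta=1$. If $\beta>1$, it equals $\zeta_I(\beta)^{-1}$, which tends to zero as $I\nearrow P$. So $h(r)=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:kappa}
Suppose that $\alpha$ is faithful.
\begin{enumerate}[(i)]
\item If $N_s=N_t$ and $s\neq t$, then $sr\perp tr$ for some $r\in S$.
\item For $s,t\in S$, the number $\kappa_n(s,t):=n^{-1}|\{r\in T_n\mid sr=tr\}|$ does not depend on the $n$-transversal $T_n$. The limit $\kappa(s,t):=\lim_{n\in N(S)}\kappa_n(s,t)$ exists, and $\kappa(s,t)=m^{-1}\sum_{r\in T}\kappa(sr,tr)$ for every $m$-transversal $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $s\perp t$ in (i), take $r=1$. Otherwise $s=fa$ and $t=fb$ with $a\neq b$ in $S_c$, by Lemmas~\ref{lem:levels} and~\ref{lem:factor}. Faithfulness gives $r$ with $ar\not\sim br$. Then $ar\perp br$, so $sr\perp tr$.

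For (ii), note that $sc=tc$ with $c\in S_c$ implies $s=t$. Indeed, $N_s=N_t$, and for every $r$ there are $x,y$ with $rx=cy$. Then $srx=trx$, so $sr\not\perp tr$, and (i) gives $s=t$. It follows that, for arbitrary $s$ and $t$, the validity of $sr=tr$ depends only on $[r]$. So $\kappa_n$ is well defined. Lemma~\ref{lem:levels}~(iii) now gives
\[
\kappa_{mn}(s,t)=m^{-1}\sum_{r\in T}\kappa_n(sr,tr)\geq\kappa_m(s,t),
\]
where the inequality holds because $\kappa_n(sr,tr)=1$ if $sr=tr$. So the net is increasing and bounded, and we may pass to the limit over $n$ in the equality.
\end{proof}

\begin{proposition}\label{prop:faithful}
Suppose that $\alpha$ is faithful and $S$ has finite propagation. Then every $\kms_1$-state $\phi$ satisfies $\phi(v_b^*v_a)=\kappa(a,b)$ for all $a,b\in S_c$.
\end{proposition}
\begin{proof}
Put $h(s,t):=\phi(v_t^*v_s)-\kappa(s,t)$. Then $h(fs,ft)=h(s,t)$ for all $f\in S$, and $h(s,t)=0$ if $s=t$ or $s\perp t$. For an $m$-transversal $T$ we have $\phi(e_T)=1$. So \eqref{eq:cut} and Lemma~\ref{lem:kappa}~(ii) give the mean value property
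\begin{equation}\label{eq:mean}
h(s,t)=m^{-1}\sum_{r\in T}h(sr,tr).
\end{equation}
The case $m=1$ says that $h(sc,tc)=h(s,t)$ for $c\in S_c$.

Fix $a,b\in S_c$ and choose $\CT$ as in the definition of finite propagation. For $r\in S$ and $f=i(r)$ we have $h(ar,br)=h(af,bf)$. This is zero if $af\perp bf$. Otherwise $i(af)=i(bf)$, and it equals $h(c(af),c(bf))$. Thus $r\mapsto|h(ar,br)|$ takes finitely many values, and attains its maximum $M$ at some $r_0$.

By Lemma~\ref{lem:kappa}~(i), there is $r$ with $ar_0r=br_0r$ or $ar_0r\perp br_0r$. Apply \eqref{eq:mean} to $(ar_0,br_0)$ and an $N_r$-transversal containing $r$. The term indexed by $r$ vanishes, so $M\leq(1-N_r^{-1})M$. Hence $M=0$, and in particular $h(a,b)=0$.
\end{proof}

\section{An open question}\label{sec:questions}

The relation $L_mL_n=L_{mn}$ depends on the count in (A3). In \cite{NS22}, the $\kms_\beta$-states in the region of convergence of the $\zeta$-function are parametrised for much more general homomorphisms $N\colon S\to[1,\infty)$, where this relation is not available.

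\begin{question}
Can that parametrisation also be obtained by inverting the operator $\omega\mapsto\sum_{[t]}N_t^{-\beta}\omega(v_t^*\,\cdot\,v_t)$ on a Banach space of invariant functionals? If so, what takes the place of the Euler product?
\end{question}

\begin{thebibliography}{aHLRS14}

\bibitem[ABLS19]{ABLS19} Z.~Afsar, N.~Brownlowe, N.S.~Larsen and N.~Stammeier, \emph{Equilibrium states on right LCM semigroup $C^*$-algebras}, Int. Math. Res. Not. IMRN (2019); arXiv:1611.01052. Statements and numbering refer to the version dated 4 February 2017.

\bibitem[ALN20]{ALN20} Z.~Afsar, N.S.~Larsen and S.~Neshveyev, \emph{KMS states on Nica-Toeplitz $C^*$-algebras}, Comm. Math. Phys. \textbf{378} (2020); arXiv:1807.05822.

\bibitem[BR97]{BR97} O.~Bratteli and D.W.~Robinson, \emph{Operator algebras and quantum statistical mechanics 2}, second edition, Springer, 1997.

\bibitem[BLRS20]{BLRS20} N.~Brownlowe, N.S.~Larsen, J.~Ramagge and N.~Stammeier, \emph{$C^*$-algebras of right LCM monoids and their equilibrium states}, Trans. Amer. Math. Soc. \textbf{373} (2020); arXiv:1902.02674.

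\bibitem[CS18]{CS18} J.~Claramunt and A.~Sims, \emph{Preferred traces on $C^*$-algebras of self-similar groupoids arising as fixed points}, J. Math. Anal. Appl. \textbf{466} (2018); arXiv:1712.00302.

\bibitem[CaHR16]{CaHR16} L.O.~Clark, A.~an Huef and I.~Raeburn, \emph{Phase transitions on the Toeplitz algebras of Baumslag--Solitar semigroups}, Indiana Univ. Math. J. \textbf{65} (2016).

\bibitem[aHLRS14]{aHLRS14} A.~an Huef, M.~Laca, I.~Raeburn and A.~Sims, \emph{KMS states on $C^*$-algebras associated to higher-rank graphs}, J. Funct. Anal. \textbf{266} (2014).

\bibitem[Lac98]{Lac98} M.~Laca, \emph{Semigroups of $*$-endomorphisms, Dirichlet series, and phase transitions}, J. Funct. Anal. \textbf{152} (1998).

\bibitem[LLN19]{LLN19} M.~Laca, N.S.~Larsen and S.~Neshveyev, \emph{Ground states of groupoid $C^*$-algebras, phase transitions and arithmetic subalgebras for Hecke algebras}, J. Geom. Phys. \textbf{136} (2019); arXiv:1804.01733.

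\bibitem[LN04]{LN04} M.~Laca and S.~Neshveyev, \emph{KMS states of quasi-free dynamics on Pimsner algebras}, J. Funct. Anal. \textbf{211} (2004).

\bibitem[LR10]{LR10} M.~Laca and I.~Raeburn, \emph{Phase transition on the Toeplitz algebra of the affine semigroup over the natural numbers}, Adv. Math. \textbf{225} (2010); arXiv:0907.3760.

\bibitem[LRR11]{LRR11} M.~Laca, I.~Raeburn and J.~Ramagge, \emph{Phase transition on Exel crossed products associated to dilation matrices}, J. Funct. Anal. \textbf{261} (2011).

\bibitem[LRRW14]{LRRW14} M.~Laca, I.~Raeburn, J.~Ramagge and M.F.~Whittaker, \emph{Equilibrium states on the Cuntz-Pimsner algebras of self-similar actions}, J. Funct. Anal. \textbf{266} (2014); arXiv:1301.4722.

\bibitem[Li12]{Li12} X.~Li, \emph{Semigroup $C^*$-algebras and amenability of semigroups}, J. Funct. Anal. \textbf{262} (2012).

\bibitem[Nes13]{Nes13} S.~Neshveyev, \emph{KMS states on the $C^*$-algebras of non-principal groupoids}, J. Operator Theory \textbf{70} (2013); arXiv:1106.5912.

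\bibitem[NS22]{NS22} S.~Neshveyev and N.~Stammeier, \emph{The groupoid approach to equilibrium states on right LCM semigroup $C^*$-algebras}, J. Lond. Math. Soc. (2) \textbf{105} (2022); arXiv:1912.03141.

\bibitem[Sta17]{Sta17} N.~Stammeier, \emph{A boundary quotient diagram for right LCM semigroups}, Semigroup Forum \textbf{95} (2017).

\end{thebibliography}

\end{document}
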